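\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mx}{\mathbf x}
\newcommand{\my}{\mathbf y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{methodthree}{Method 3}
\numberwithin{equation}{section}

\title{Sharp bounds and a quasi-polynomial construction for the centre of weighted resolution}
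\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramovich--Temkin--W\l odarczyk and McQuillan resolve singularities in characteristic zero by repeatedly blowing up a canonical weighted centre. Brais recently gave constructions of this centre whose cost is governed by the lattice points of a simplex determined by its invariant, and pointed out the need for an a priori bound on that invariant. We find the optimal order of growth: for ideals generated in degree $d\geq2$ in $n$ variables, the largest possible entry of the invariant is $2^{\Theta(n\log d+n^2/\log n)}$, and for fixed $n$ it is $\Theta(d^n)$. The upper bound is part of a B\'ezout inequality for the strata of the invariant. We also give a randomised construction at a point which replaces the simplex by $n^{\log_2R+O(1)}$ arcs, where $R$ is the ratio of the last entry of the invariant to the first. Among algorithms that work by evaluating the generators, this exponent is optimal up to a constant factor.
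\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The resolution algorithms of \cite{ATW,McQ} repeat one operation: they find a canonical weighted centre and blow it up. Let $\cI\subset\Bbbk[z_1,\dots,z_n]$ be a non-zero ideal over a field of characteristic zero, and let $p\in V(\cI)$. Parameters $x_1,\dots,x_k$ at $p$ and positive rational numbers $a_1\leq\dots\leq a_k$ define a centre $(x_1^{a_1},\dots,x_k^{a_k})$. It is \textbf{admissible} if all elements of $\cI$ have weighted order at least $1$ when $x_i$ has weight $1/a_i$. Exactly one admissible centre maximises $(a_1,\dots,a_k,\infty,\dots,\infty)$ lexicographically; see \cite[Theorem 5.3.1]{ATW} and \cite[Theorem 3.1.1]{Bra}. This is the \textbf{associated centre}, and $(a_1,\dots,a_k)$ is the \textbf{invariant} at $p$. The least common denominator $N$ of the $1/a_i$ is the \textbf{marking}. The blow-up is performed with the integer weights $N/a_i$.

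The construction of this centre in \cite{ATW}, implemented in \cite{Lee}, involves iterated factorials. They were removed by W\l odarczyk \cite{Wlo} and by Brais \cite{Bra}; for earlier factorial-free treatments of the invariant see \cite{BM,Scho}, and for plane curves see \cite{AQS}. Brais gives two constructions, Methods 1 and 2. To find $a_{j+1}$, they inspect the coefficients of $\cI$ indexed by a simplex with
\[
\sigma(a_1,\dots,a_j)=\#\Big\{\beta\in\Z_{\geq0}^j:\sum_i\beta_i/a_i<1\Big\}
\]
lattice points. Two difficulties remain. First, as observed at the end of \cite[Section 5]{Bra}, an estimate in terms of the invariant says little until the invariant is bounded in terms of the input. Second, $\sigma$ is exponential in $j$ as soon as the entries are comparable with $j$. We address both.

\subsection{How large can the invariant be?}
Suppose that $\cI$ is generated in degree at most $d$. We prove in Theorem \ref{thm:bound} that, for an absolute constant $C$,
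\[
a_j\leq 2^{Cj^2/\log 2j}\,d^j
\qquad\text{and}\qquad
\sum_{\operatorname{codim}Z=k}N(Z)\deg\overline Z\leq 2^{Ck^2/\log 2k}\,d^k .
\]
Here $Z$ runs over the irreducible components of the level sets of the invariant, and $N(Z)$ is the marking along $Z$. In particular, the weights and the degree of the centre of blow-up are bounded together.

The exponent of $d$ is optimal, and B\'ezout's theorem might lead one to expect $a_j\leq d^j$. This is false: there are ideals generated in degree two with $a_n\geq2^{cn^2/\log 2n}$. Thus the factor in front has the right order of growth as well (Theorem \ref{thm:sharp}). The closest earlier estimates known to us are those of \cite{BGMW,BGMW2}, which cover the entire classical algorithm but pass through coefficient ideals with factorial exponents. The set of all invariants, with no constraint on the degree, is determined in \cite{Tem}.

Our proof reads the marking as a ramification index. In $O(k)$ differentiations we produce rational functions on which the valuation of the centre takes integer values. The procedure is modelled on the construction of differential invariants by moving frames; compare \cite{FO}. It remains to bound the degree of the resulting rational map. The degrees of its components may grow geometrically, so the ordinary B\'ezout theorem is too weak, and a finer count supplies the factor $1/\log 2k$.

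\subsection{Method 3: constructing the associated centre with arcs}
In place of the simplex we use the sets $T$ of indices whose weights are \emph{superincreasing}, meaning that
\[
\frac1{a_i}>\sum_{h\in T,\ h>i}\frac1{a_h}\qquad\text{for all }i\in T.
\]
Such a set has at most $2+\log(a_k/a_1)$ elements. We attach one arc to each of them. This configuration of arcs turns out to be rigid, so it can be moved by Hensel lifting, and its motion determines the parameters of the centre. The generators are evaluated but never expanded.

Suppose that the generators are given by a straight-line program of length $L$, that $k=n$, and that $A>a_n$. Then the centre is found with
\[
n^{\log(a_n/a_1)}\,(LAN)^{O(1)}
\]
operations in $\Bbbk$. Theorem \ref{thm:method} gives the general statement. Combined with our bound, it computes any invariant with $(L\,2^{n^2/\log2n}d^n)^{O(1)}$ operations, whereas $\sigma$ can grow like $d^{n^2/4-1}$. Theorem \ref{thm:lower} shows that an exponent of order $\log(a_n/a_1)$ is necessary for algorithms that work by evaluation. Hensel lifting on straight-line programs is a standard tool \cite{GLS}, and when all weights agree, our arcs play the role of the random points used in \cite{Kay} to find the essential variables of a polynomial.

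\subsection{Overview of the paper}
Section \ref{sec:tri} puts the centre in triangular form and proves a rigidity property of its initial forms. From this we deduce the a priori bound in Section \ref{sec:bound} and Method 3 in Section \ref{sec:arcs}. Section \ref{sec:sharp} contains the lower bounds. Section \ref{sec:comp} compares our construction with those of \cite{Bra} and records what we do not prove. The degree count is carried out in Appendix \ref{app}.

\subsection*{Conventions}
The field $\Bbbk$ has characteristic zero, $\log$ is to base $2$, and $[l]=\{1,\dots,l\}$. We fix generators $f=(f_1,\dots,f_m)$ of $\cI$. In local statements, $p$ is the origin. We put $w_i=1/a_i$ for $i\leq k$, $w_i=0$ for $i>k$, and $w_0=1$. For $1\leq j\leq k$, the least common denominator of $w_1,\dots,w_j$ is $N_j$. As $a_1$ is the order of $\cI$, it is an integer, so $w_1,\dots,w_j$ generate the group $\frac1{N_j}\Z$.

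\section{Triangular parameters and rigidity}\label{sec:tri}

We first recall Method 1 of \cite{Bra}, and then run it in general linear coordinates.

\subsection{The inductive step}
A system of parameters $\mx$ of $\Bbbk[[z]]$ and rational weights $u_1\geq\dots\geq u_n\geq0$ define a centre, which we identify with its monomial valuation $v$. A system defining the same valuation with the same weights is \textbf{compatible}. Every system of parameters $\mx'$ with $v(x_i')\geq u_i$ for all $i$ is compatible. Indeed, the automorphism $\mx\mapsto\mx'$ maps each valuation ideal into itself, hence onto itself by noetherianity.

Parameters $x_1,\dots,x_j$ with weights $w_1\geq\dots\geq w_j>0$ are \textbf{semi-associated} if the following hold.
\begin{enumerate}
\item[(a)] Completing them by parameters of weight $w_j$ gives an admissible centre. By the previous paragraph, this centre does not depend on the completion.
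\item[(b)] If the first $j$ weights of an admissible centre are lexicographically at most $(w_1,\dots,w_j)$, then they equal it, and the centre has a compatible system beginning with $x_1,\dots,x_j$.
\end{enumerate}
The empty sequence is semi-associated. The next lemma is from \cite[Section 3]{Bra}. We include the argument because our ideals need not have pure codimension.

\begin{lemma}\label{lem:step}
Complete semi-associated parameters $x_1,\dots,x_j$ to a system $\mx$. Consider the monomials $\mx^\beta$ occurring in the generators with $\Delta(\beta):=\sum_{i\leq j}\beta_iw_i<1$. If there are none, the associated centre is $(x_1^{1/w_1},\dots,x_j^{1/w_j})$. Otherwise put
\begin{equation}\label{eq:next}
w_{j+1}=\max_\beta\frac{1-\Delta(\beta)}{\beta_{j+1}+\dots+\beta_n}.
\end{equation}
Let a maximiser $\beta$ occur in $f_a$, and let $i>j$ have $\beta_i>0$. If $y$ is congruent modulo $(x_1,\dots,x_j)$ to a unit multiple of $\partial_\mx^{\beta-e_i}f_a$, then $x_1,\dots,x_j,y$ are semi-associated with weights $w_1,\dots,w_{j+1}$.
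\end{lemma}

\begin{proof}
The first assertion follows from (b). The maximum exists because there are finitely many numerators, and it is at most $w_j$ by (a). By its definition, giving $x_{j+1},\dots,x_n$ the weight $w_{j+1}$ yields an admissible centre.

Let $v'$ be any admissible centre with weights $w_1,\dots,w_j,w'_{j+1},\dots,w_n'$, where $w'_{j+1}\leq w_{j+1}$. It has a compatible system $\mx'$ beginning with $x_1,\dots,x_j$. By the chain rule, $\partial_{x_h}$ lowers $v'$ by at most $w_h$ for $h\leq j$, and by at most $w'_{j+1}$ for $h>j$. Since $\partial_\mx^\beta f_a$ is a unit, we get $w'_{j+1}=w_{j+1}$, and then $v'(y)\geq w_{j+1}$. The linear part of $y$ is independent of those of $x_1,\dots,x_j$. It therefore involves some $x'_h$ with $h>j$, which must have weight $w_{j+1}$. We may replace $x_h'$ by $y$ and reorder.
\end{proof}

The lemma shows in particular that the invariant is unaffected by field extension, and by the use of formal rather than algebraic parameters.

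\subsection{General coordinates}
Choose scalars $\zeta_l=(\zeta_{li})_{i>l}$ for $1\leq l\leq n$. For $l=1,2,\dots$ in turn, replace $z_i$ by $z_i-\zeta_{li}z_l$ for all $i>l$. We keep the name $z$ for the new coordinates. The following is a Tschirnhaus normal form, of the kind used in \cite{BM}.

\begin{lemma}\label{lem:tri}
Let $j\leq k$. Suppose that each $\zeta_l$ with $l\leq j$ avoids the zeros of a certain non-zero polynomial of degree at most $a_l$, defined over the field generated by $\zeta_1,\dots,\zeta_{l-1}$ and the coefficients of $f$. Then there are parameters
\[
x_l=z_l-\phi_l(z_{l+1},\dots,z_n)\quad(l\leq j),\qquad x_l=z_l\quad(l>j),
\]
such that for each $l\leq j$ the sequence $x_1,\dots,x_l$ is semi-associated and satisfies the following condition.
\begin{itemize}
\item[$(*)$] There are a generator $f_a$, a multi-index $\alpha$ of length $l-1$, and $e\geq1$, with $\sum\alpha_iw_i+ew_l=1$, such that the coefficient $c\in\Bbbk[[x_l,\dots,x_n]]$ of $x^\alpha$ in $f_a$ contains $x_l^e$ and has no term of degree $e-1$ in $x_l$.
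\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:step} to $x_1,\dots,x_{l-1},z_l,\dots,z_n$. A maximiser gives $f_a$ and $\alpha$ such that $c\in\Bbbk[[z_l,\dots,z_n]]$ has order $e$ with $\sum\alpha_iw_i+ew_l=1$. In particular $e\leq a_l$. We require the lowest form of $c$ not to vanish at $(1,\zeta_l)$. After the $l$th coordinate change, $c$ then contains $z_l^e$. By Weierstrass preparation, $\partial_{z_l}^{e-1}c$ is a unit times some $x_l=z_l-\phi_l(z_{l+1},\dots,z_n)$. Lemma \ref{lem:step} allows $x_l$ as the next parameter, and $(*)$ holds. Later steps only change the parameters of $\Bbbk[[z_{l+1},\dots,z_n]]$, which preserves $(*)$.
\end{proof}

We call such coordinates \textbf{general up to $j$}. Put $E_j=V(z_{j+1},\dots,z_n)$. All terms of $f|_{E_j}$, expanded in $x_1,\dots,x_j$, have weight at least $1$. Let $F^{[j]}\in\Bbbk[X_1,\dots,X_j]^m$ be its part of weight $1$.

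A formal vector field $\theta$ at a point $\xi\in\Bbbk^j$ is \textbf{triangular} if $\theta X_i=\lambda_iX_i+g_i$ for all $i$, where $\lambda_i$ and $g_i$ are power series in the $X_h-\xi_h$ with $h>i$.

\begin{proposition}[Rigidity]\label{prop:rigid}
No non-zero triangular vector field kills $F^{[j]}$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ does, and let $l$ be least with $\theta X_l\neq0$. Then $\theta$ does not involve $X_1,\dots,X_{l-1}$, so it kills the coefficient $\bar c$ of $X^\alpha$ in $F_a^{[j]}$, with $a,\alpha$ as in $(*)$. This coefficient is homogeneous of weight $ew_l$, and all weights are positive. Hence, modulo terms of degree at most $e-2$ in $X_l$, we have $\bar c\equiv c_0X_l^e$ with $c_0\in\Bbbk^\times$, and
\[
0=\theta\bar c\equiv ec_0(\lambda_lX_l^e+g_lX_l^{e-1}).
\]
Thus $\lambda_l=g_l=0$, a contradiction.
\end{proof}

\section{An a priori bound on the invariant}\label{sec:bound}

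The invariant has finitely many level sets. Those on which it has length $k$ are smooth and locally closed of codimension $k$; see \cite[Section 5]{ATW} and \cite[Section 4.1]{Bra}. We call their irreducible components \textbf{strata}. This section proves the following theorem.

\begin{theorem}\label{thm:bound}
There is an absolute, effective constant $C$ with the following property. Let $\cI$ be generated in degree at most $d$, and put $B_j=2^{Cj^2/\log2j}d^j$.
\begin{enumerate}
\item At every closed point of $V(\cI)$, we have $a_j\leq N_j\leq B_j$ for all $j\leq k$.
\item For every $k$, we have $\sum_ZN(Z)\deg\overline Z\leq B_k$, where $Z$ runs over the strata of codimension $k$.
\end{enumerate}
\end{theorem}

\subsection{Differential programs}
\begin{definition}
A \textbf{differential program} on $\Bbbk(z_1,\dots,z_n)$ maintains a list of rational functions and a transcendence basis $c=(c_1,\dots,c_n)$, called the current coordinates. We write $\partial_i$ for the partial derivatives in the current coordinates. At the start $c=z$, and the list consists of $z_1,\dots,z_n$ and $n$ polynomials. An \textbf{instruction} names an index $i$, the position of an entry $g$ in the list, and one of three operations:
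\begin{enumerate}
\item[(D)] append $\partial_ig$ to the list;
\item[(L)] append $\partial_ig/g$ to the list, where $g\neq0$;
\item[(C)] replace $c_i$ by $g$, where $\partial_ig\neq0$.
\end{enumerate}
The \textbf{output} is the final system of coordinates.
\end{definition}

\begin{theorem}\label{thm:deg}
If the initial polynomials have degree at most $d$, where $d\geq1$, and there are at most $4n$ instructions, then the output satisfies
\[
[\Bbbk(z):\Bbbk(c)]\leq2^{O(n^2/\log2n)}d^n .
\]
\end{theorem}

This count is independent of the rest of the paper, and we prove it in Appendix \ref{app}.

\subsection{Functions with integral valuation}
Fix coordinates general up to $j$, and restrict everything to $E_j$. Let $v$ be the monomial valuation with $v(x_i)=w_i$ on the fraction field of $\Bbbk[[x_1,\dots,x_j]]$, and let $\bar g\in\Bbbk(X_1,\dots,X_j)$ denote the initial form of $g\neq0$. The value group of $v$ on $\Bbbk(E_j)$ is $\frac1{N_j}\Z$, since the $x_i$ can be approximated by polynomials.

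Let $J_l$ and $\bar J_l$ denote Jacobian determinants with respect to $z_1,\dots,z_l$ and $X_1,\dots,X_l$. By triangularity, $J_l$ is also the Jacobian with respect to $x_1,\dots,x_l$. Consequently, if $\bar J_l(\bar g_1,\dots,\bar g_l)$ is non-zero, then it is the initial form of $J_l(g_1,\dots,g_l)$.

Suppose that $\bar J_l(\bar G_1,\dots,\bar G_l)\neq0$. In the coordinates $G_1,\dots,G_l,z_{l+1},\dots,z_j$, differentiation with respect to $G_l$ is
\[
\delta_lg=J_l(G_1,\dots,G_{l-1},g)\big/J_l(G_1,\dots,G_l).
\]
Define $\bar\delta_l$ in the same way from the $\bar G_i$ and the $X_i$. Then
\begin{equation}\label{eq:initial}
\bar\delta_l\bar g\neq0\quad\Longrightarrow\quad\overline{\delta_lg}=\bar\delta_l\bar g\ \text{ and }\ v(\delta_lg)=v(g)-v(G_l).
\end{equation}

\begin{proposition}\label{prop:program}
Starting from $j$ general linear combinations of the $f_a|_{E_j}$, there is a differential program with at most $4j$ instructions whose output $G_1,\dots,G_j$ has algebraically independent initial forms. The values $v(G_i)$ are integers which can be read off from the instructions.
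\end{proposition}

\begin{proof}
We keep a growing set $\cG$ of listed functions with integral valuations and algebraically independent initial forms. Let $K$ be the algebraic closure of $\Bbbk(\bar\cG)$ in $\Bbbk(X)$. We write $\cG_l,K_l$ for their values after round $l$. Take $\cG_0$ to be a maximal set of initial polynomials of valuation $1$ with independent initial forms. Since the linear combinations are general, $K_0$ contains all components of $F^{[j]}$.

Round $l$, for $1\leq l\leq j$, consists of three steps.
\begin{enumerate}
\item Choose $G_l\in\cG_{l-1}$ with $\bar J_l(\bar G_1,\dots,\bar G_l)\neq0$, and replace the coordinate $z_l$ by $G_l$.
\item Append $h_l=\delta_lz_l$ and $\delta_lh_l/h_l$. Add the latter to $\cG$ if $\kappa_l:=\bar\delta_l^2X_l/\bar\delta_lX_l$ is not in $K$.
\item As long as some $g\in\cG$ has $\bar\delta_l\bar g\notin K$, append $\delta_lg$ and add it to $\cG$.
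\end{enumerate}
Here $h_l=\delta_lx_l$, and $\bar\delta_lX_l$ is a quotient of two consecutive Jacobians from step (1), so it is non-zero. By \eqref{eq:initial}, a function added in step (2) has initial form $\kappa_l$ and valuation $-v(G_l)$. A function added in step (3) has initial form $\bar\delta_l\bar g$ and valuation $v(g)-v(G_l)$. Thus $\cG$ keeps its properties, and the valuations are determined by the instructions. As $|\cG|\leq j$, there are at most $4j$ instructions. After round $l$, the field $K_l$ contains $\kappa_l$ and is stable under $\bar\delta_l$.

It remains to show that step (1) is possible in round $l+1$, for $0\leq l<j$. Choose $\xi\in\Bbbk^j$ at which the elements of $\bar\cG_l$ are regular with independent differentials, and at which $\bar J_i(\bar G_1,\dots,\bar G_i)\neq0$ for $i\leq l$. Let $H_i$ be the formal germ at $\xi$ on which $\bar G_1,\dots,\bar G_i$ are constant. It has coordinates $X_{i+1},\dots,X_j$. If step (1) fails, then $\partial/\partial X_{l+1}$ on $H_l$ kills $\bar\cG_l$. We show by descending induction that each $H_i$ carries a non-zero triangular vector field killing $\bar\cG_i$.

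Let $\theta$ be such a field on $H_i$, with $i\geq1$. The germ $H_{i-1}$ has coordinates $\bar G_i,X_{i+1},\dots,X_j$. Extend $\theta$ to it so that it kills $\bar G_i$ and has coefficients independent of $\bar G_i$. It then commutes with $\bar\delta_i$. Let $g\in K_i$ be regular at $\xi$. Each $\bar\delta_i^ag$ lies in $K_i$ and is regular at $\xi$, so its expansion at $\xi$ involves only the local coordinates $\bar\cG_i$. Its restriction to $H_i$ is therefore killed by $\theta$. Taylor's formula in $\bar G_i$ gives $\theta g=0$ on $H_{i-1}$.

In particular $\theta$ kills $\bar\cG_{i-1}$ and $\kappa_i$. In the coordinates $X_i,\dots,X_j$ on $H_{i-1}$ we have $\bar\delta_i=(\bar\delta_iX_i)\partial_{X_i}$, so
\[
0=\theta\kappa_i=\bar\delta_i\Big(\frac{\bar\delta_i\theta X_i}{\bar\delta_iX_i}\Big)=(\bar\delta_iX_i)\,\partial_{X_i}^2(\theta X_i).
\]
Hence $\theta$ is triangular on $H_{i-1}$. For $i=0$ we obtain a non-zero triangular field killing $\bar\cG_0$, and hence $F^{[j]}$. This contradicts Proposition \ref{prop:rigid}.
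\end{proof}

\subsection{The marking as a ramification index}
We use the fundamental inequality of valuation theory: the ramification indices of the distinct extensions of a valuation to a finite field extension add up to at most its degree \cite[Chapter VI, \S11]{ZS}.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We may assume that $\Bbbk$ is algebraically closed.

(1) Choose general coordinates and apply Proposition \ref{prop:program}. As the $\bar G_i$ are algebraically independent, $v$ restricts on $\Bbbk(G)$ to the monomial valuation with integer weights $v(G_i)$. The ramification index of $v$ over $\Bbbk(G)$ is therefore at least $N_j$. Thus $a_j\leq N_j\leq[\Bbbk(E_j):\Bbbk(G)]$, and Theorem \ref{thm:deg} applies.

(2) Take the $\zeta_{li}$ and $b_{k+1},\dots,b_n$ to be indeterminates, and extend scalars to an algebraic closure $\Omega$ of $\Bbbk(\zeta,b)$. In the new coordinates, $E=\{z_i=b_i:i>k\}$ is a generic affine $k$-plane. It meets each stratum $Z$ of codimension $k$ in $\deg\overline Z$ points. For such a point $p$, we have $b_i\in\Bbbk(\zeta,p)$ and $\operatorname{trdeg}_\Bbbk\Bbbk(p)\leq n-k$. It follows that the $\zeta_{li}$ are algebraically independent over $\Bbbk(p)$. So the coordinates $z-z(p)$ are general up to $k$ at $p$.

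Each such $p$ gives a valuation $v_p$ on $\Omega(E)$ with value group $\frac1{N(Z)}\Z$. These valuations are distinct, being centred at distinct points. Apply Proposition \ref{prop:program} at all these points, starting from the same general linear combinations of the generators. Translating $z$ does not affect the output of these programs. Points with the same sequence of instructions have the same output $G$ and the same values $v_p(G_i)$. Their valuations thus extend one valuation of $\Omega(G)$, and their markings add up to at most $[\Omega(E):\Omega(G)]$. There are only $2^{O(k\log2k)}$ sequences of at most $4k$ instructions, so Theorem \ref{thm:deg} gives the result.
\end{proof}

\section{Constructing the associated centre with arcs}\label{sec:arcs}

In this section $f$ is given by a division-free straight-line program of length $L\geq n+m$, and we count arithmetic operations and zero tests in $\Bbbk$. Fix an integer $A\geq2$, and let $a_1,\dots,a_r$ be the entries of the invariant that are less than $A$. For $\mx$ compatible with the associated centre $\cJ$, put
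\[
\cJ[A]=(x_1^{a_1},\dots,x_r^{a_r},x_{r+1}^A,\dots,x_n^A).
\]
This equals $\cJ$ if $k=n$ and $A>a_n$. In general it is an approximation of $\cJ$ to finite order.

Write $w(T)=\sum_{i\in T}w_i$. For $0\leq l\leq r$ and $c\geq0$, define
\[
\cS_l^c=\{T\subset[l]:\ w_i>c+w(T\setminus[i])\text{ for all }i\in T\},\qquad\cS=\cS_r^0 .
\]
These families are closed under taking subsets. If $T\in\cS$ is read from its last element backwards, each new element more than doubles the total weight. Hence, for $r\geq1$,
\begin{equation}\label{eq:size}
|T|\leq2+\log(a_r/a_1),\qquad|\cS|\leq\min\{2^r,\ 1+r^{2+\log(a_r/a_1)}\}.
\end{equation}
Finally, let $\nu$ be the number of distinct values less than $1$ of $\sum_{i\leq r}\beta_iw_i$, for $\beta\in\Z_{\geq0}^r$. Clearly $\nu\leq N$.

\begin{theorem}\label{thm:method}
There is a randomised algorithm which takes $A$ and the program for $f$ as input and, with probability at least $3/4$, does the following. After $|\cS|\,(LA\nu)^{O(1)}$ operations, it returns $a_1,\dots,a_r$ and a straight-line program for a polynomial system of parameters compatible with $\cJ[A]$.
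\end{theorem}

Taking $A=\lfloor B_n\rfloor+1$ from Theorem \ref{thm:bound}, we obtain a bound in terms of the input alone.

\begin{corollary}\label{cor:full}
If the generators have degree at most $d$, the whole invariant at the origin can be computed, with probability at least $3/4$, in $(L\,2^{n^2/\log2n}d^n)^{O(1)}$ operations.
\end{corollary}

Below, $\poly$ stands for $(LA\nu)^{O(1)}$, and the coordinates are general up to $r$.

\subsection{Truncated parameters}
Let $0\leq j\leq r$ and let $\omega\in[1/A,w_j]$ be rational. We use the weights $u=(w_1,\dots,w_j,\omega,\dots,\omega)$, and call $\omega$ \textbf{feasible} if $\omega\geq w_{j+1}$. In that case $x_1,\dots,x_j,z_{j+1},\dots,z_n$ define an admissible centre with weights $u$. Otherwise no admissible centre has these weights.

Suppose that $\omega$ is feasible. Put $X_i=z_i$ and $\psi_i=0$ for $i>j$. For $i=j,\dots,1$, expand $\phi_i$ in $X_{i+1},\dots,X_n$, let $\psi_i$ be the sum of its terms of weight less than $w_i$, and put $X_i=z_i-\psi_i$. Then $X_i-x_i$ has only terms of weight at least $w_i$, so $X$ is compatible with the same centre. Thus
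\[
z=\Phi(X):=X+\psi(X)
\]
is a polynomial change of coordinates, and all terms of $f\circ\Phi$ have weight at least $1$.

For $l\leq j$, the restriction $\Phi|_{E_l}$ depends only on $w_1,\dots,w_l$ and the $\phi_i|_{E_l}$. We therefore get a single map $\Phi$ on $E_r$, which agrees with each of the above maps on $E_j$. If $j<r$ and $\omega=w_{j+1}$, the agreement holds on $E_{j+1}$.

Let $F$ be the part of weight $1$ of $f\circ\Phi$ on $E_r$. Then $F|_{E_l}$ differs from $F^{[l]}$ by a substitution $X_i\mapsto X_i+\chi_i(X_{i+1},\dots,X_l)$. Such substitutions preserve triangular vector fields, so Proposition \ref{prop:rigid} holds for $F|_{E_l}$.

\subsection{A rigid configuration of points}
Choose vectors $\eta^{(i)}\in E_i$ for $i\leq r$, and put $\eta_T=\sum_{i\in T}\eta^{(i)}$. For $U\in\cS_l^c$, let $\epsilon_U$ be the function on $\cS_l^c$ with value $1$ at the sets containing $U$ and $0$ elsewhere. These functions form a basis. The \textbf{level} of a function is the largest $w(U)$ such that $\epsilon_U$ occurs in it. The level of a product is at most the sum of the levels, because $\epsilon_U\epsilon_{U'}$ is $\epsilon_{U\cup U'}$ or zero.

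Let $V_l^c$ be the space of tuples $y=(y_1,\dots,y_l)$ of functions $\cS_l^c\to\Bbbk$ in which $y_i$ is zero or has level less than $w_i-c$. For $\xi\in E_r$, define a linear map $M_l^c(\xi)$ on $V_l^c$ by
\[
\big(M_l^c(\xi)y\big)(T)=\sum_{i\leq l}\partial_iF(\xi+\eta_T)\,y_i(T)\qquad(T\in\cS_l^c).
\]

These maps have a recursive structure. If $w_l\leq c$, then $M_l^c=M_{l-1}^c$. If $w_l>c$, then $\cS_l^c$ is the disjoint union of $\cS_{l-1}^c$ and $\{T\cup\{l\}:T\in\cS_{l-1}^{c+w_l}\}$. Moreover $y_l$ is constant, and for $i<l$ we have $y_i=y_i'+\epsilon_{\{l\}}y_i''$ with $y'\in V_{l-1}^c$ and $y''\in V_{l-1}^{c+w_l}$. In the unknowns $(y',y'',y_l)$,
\begin{equation}\label{eq:block}
M_l^c(\xi)=\begin{pmatrix}M_{l-1}^c(\xi)&0&*\\ *&M_{l-1}^{c+w_l}(\xi+\eta^{(l)})&*\end{pmatrix}.
\end{equation}
The first block row does not depend on $\eta^{(l)}$.

A \textbf{node} is a pair $(l,S)$ with $0\leq l\leq r$, $S\in\cS$ and $S\cap[l]=\emptyset$. For $T\subset[l]$, we have $T\in\cS_l^{w(S)}$ exactly when $T\cup S\in\cS$.

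\begin{lemma}\label{lem:points}
For general $\eta^{(1)},\dots,\eta^{(r)}$, the map $M_l^{w(S)}(\eta_S)$ is injective at every node $(l,S)$.
\end{lemma}

\begin{proof}
Injectivity is an open condition. Specialising $\eta^{(i)}$ to $0$ for $i>l$, we see that it suffices to treat $M_l^c(0)$ for each $c\geq0$. We use induction on $l$. The cases $l=0$ and $w_l\leq c$ are immediate.

Fix $\eta^{(1)},\dots,\eta^{(l-1)}$ such that $M_{l-1}^c(0)$ and $M_{l-1}^{c+w_l}(0)$ are injective. Suppose that $M_l^c(0)$ has a kernel for every choice of $\eta=\eta^{(l)}\in E_l$. For $\eta$ in a Zariski neighbourhood of $0$, both diagonal blocks of \eqref{eq:block} are injective, so there is a unique kernel vector with $y_l=1$. Its part $y'$ is independent of $\eta$, and by Cramer's rule $y''$ is a regular function of $\eta$ near $0$. The row $T=\{l\}$ now reads
\[
\partial_lF+\sum_{i<l}g_i\,\partial_iF=0\quad\text{on }E_l,
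\]
with $g_i$ regular at $0$. Since $F$ is homogeneous, we may replace $g_i$ by its part of weight $w_i-w_l$. This is a polynomial in $X_{i+1},\dots,X_l$. We have found a non-zero triangular vector field killing $F|_{E_l}$, a contradiction.
\end{proof}

\subsection{Lifting the arcs}
Fix vectors as in Lemma \ref{lem:points}, and fix $j$ and $\omega$, which need not be feasible. Let $\Gamma$ be the monoid generated by the weights $u$, and put
\[
\cR=\Bbbk[t^\gamma:\gamma\in\Gamma]\big/(t^\gamma:\gamma\geq1).
\]
This algebra has dimension at most $A\nu$. Write $t^u\xi=(t^{u_1}\xi_1,\dots,t^{u_n}\xi_n)$. Our \textbf{arcs} are the points
\[
p_T=\Phi(t^u\eta_T)\in\cR^n\qquad(T\in\cS_j^0).
\]
They involve only $\Phi|_{E_j}$, so they do not depend on $\omega$.

As a function of $T$, the $i$th coordinate of $\eta_T$ is a combination of the $\epsilon_{\{h\}}$ with $h\geq i$. It thus has level at most $u_i$. Hence, for any $\xi$:
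\begin{equation}\label{eq:level}
\text{a monomial of weight $\gamma$, evaluated at $t^u(\eta_T+\xi)$, is $t^\gamma$ times a function of level $\leq\gamma$.}
\end{equation}

Let $(l,S)$ be a node with $l\leq j$ and $S\subset[j]$, and put $c=w(S)$. Let $\cV_l^c$ be the space of tuples $(y_1,\dots,y_l)$ in which $y_i$ is a $\Bbbk$-linear combination of the functions $t^\gamma\epsilon_U$ on $\cS_l^c$ with $\gamma<w_i$ and $w(U)<w_i-c$. Define a $\Bbbk$-linear map $\Lambda_{l,S}$ on $\cV_l^c$ by
\[
(\Lambda_{l,S}\,y)(T)=\sum_{i\leq l}\partial_{z_i}f(p_{T\cup S})\,y_i(T)\in\cR^m\qquad(T\in\cS_l^c).
\]

\begin{lemma}\label{lem:inj}
Each $\Lambda_{l,S}$ is injective.
\end{lemma}

\begin{proof}
Substitute $y_h=\tilde y_h+\sum_{h<i\leq l}\partial_i\psi_h(t^u\eta_{T\cup S})\,\tilde y_i$. All terms of $\partial_i\psi_h$ have weight less than $w_h-w_i$, so by \eqref{eq:level} this is a unipotent automorphism of $\cV_l^c$. The chain rule gives
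\[
(\Lambda_{l,S}\,y)(T)=\sum_{i\leq l}\partial_i(f\circ\Phi)(t^u\eta_{T\cup S})\,\tilde y_i(T).
\]
Suppose that $\tilde y\neq0$. Let $\mu>0$ be the largest value of $w_i-\gamma$ such that $t^\gamma$ occurs in $\tilde y_i$. The coefficients of $t^{w_i-\mu}$ in the $\tilde y_i$ form a non-zero element of $V_l^c$. Its image under $M_l^c(\eta_S)$ is non-zero, and this image is the coefficient of $t^{1-\mu}$ in $\Lambda_{l,S}\,y$.
\end{proof}

Gaussian elimination would invert $\Lambda_{j,\emptyset}$ at a cost cubic in $|\cS|$. The block structure makes the cost linear.

\begin{lemma}\label{lem:solve}
Given the arcs, one can build in $|\cS|\cdot\poly$ operations a division-free program of length $|\cS|\cdot\poly$ for a left inverse of $\Lambda_{j,\emptyset}$.
\end{lemma}

\begin{proof}
First evaluate the derivatives of $f$ at the arcs. By \eqref{eq:size}, each $T$ has at most $4A$ subsets. So any block of $\Lambda_{l,S}$ can be applied to a vector in $|\cS_l^c|\cdot\poly$ operations.

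We construct left inverses by induction on $l$. If $w_l\leq c$, then $\Lambda_{l,S}=\Lambda_{l-1,S}$. Otherwise, as in \eqref{eq:block}, $\Lambda_{l,S}=(\Lambda_0\ \ b)$, where $b$ has at most $A\nu$ columns and $\Lambda_0$ is block triangular with diagonal blocks $\Lambda_{l-1,S}$ and $\Lambda_{l-1,S\cup\{l\}}$. Forward substitution gives a left inverse $P$ of $\Lambda_0$ that uses each of the two smaller left inverses once. By Lemma \ref{lem:inj}, $b-\Lambda_0Pb$ is injective. Compute and store $Pb$ and a left inverse $Q$ of $b-\Lambda_0Pb$. The solution of $\Lambda_0y+b\lambda=\rho$ is then
\[
\lambda=Q(\rho-\Lambda_0P\rho),\qquad y=P\rho-(Pb)\lambda,
\]
which needs only one application of $P$. By induction, the left inverse at $(l,S)$ has length $l\,|\cS_l^c|\cdot\poly$, and the stored matrices cost $|\cS_l^c|\cdot\poly$ operations. For fixed $l$, the numbers $|\cS_l^{w(S)}|$ add up to at most $|\cS|$.
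\end{proof}

\begin{proposition}\label{prop:lift}
Given $w_1,\dots,w_j$, $\omega$ and the arcs, one can build in $|\cS|\cdot\poly$ operations a division-free program of length $|\cS|\cdot\poly$ for a map $\Psi:\Bbbk^n\to\Bbbk^n$, such that $\Psi=\psi$ if $\omega$ is feasible.
\end{proposition}

\begin{proof}
Suppose that $\omega$ is feasible. Let $\xi\in\Bbbk^n$, let $s$ be a variable, and put $y(s)(T)=\psi(t^u(\eta_T+s\xi))$. The terms of $\psi_i$ have weight less than $w_i$, and hence degree less than $A$. By \eqref{eq:level}, $y(s)=\sum_{e<A}y^{(e)}s^e$ with $y^{(e)}\in\cV_j^0$, where we omit the zero components with index greater than $j$. The constant term is known, as $y^{(0)}(T)=p_T-t^u\eta_T$. Admissibility gives
\[
f\big(t^u(\eta_T+s\xi)+y(s)(T)\big)=0\quad\text{in }\cR[s]^m\qquad(T\in\cS_j^0).
\]
For $e\geq1$, let $\rho_e$ be the coefficient of $s^e$ on the left when $y(s)$ is replaced by $\sum_{h<e}y^{(h)}s^h$. Then $\Lambda_{j,\emptyset}\,y^{(e)}=-\rho_e$, so Lemma \ref{lem:solve} computes the $y^{(e)}$ one after another. Finally, $\psi(\xi)$ is the sum of the coefficients of the powers of $t$ in $y(1)(\emptyset)$.

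This is a division-free program in $\xi$ of the stated length. It makes sense for every $\omega$, and it defines $\Psi$.
\end{proof}

\subsection{Method 3}
We now assemble the algorithm.

\begin{methodthree}
Choose the $\zeta_l$ and $\eta^{(i)}\in E_i$, for $l,i\leq n$, at random. Start with $j=0$ and the arc $p_\emptyset=0$. At stage $j$, the weights $w_1,\dots,w_j$ and the arcs indexed by $\cS_j^0$ are known.

The candidates for $\omega$ are $1/A$ and those numbers $(1-\gamma)/e$ which lie in $[1/A,w_j]$, where $1\leq e\leq A$ and $\gamma<1$ is in the monoid generated by $w_1,\dots,w_j$. For each candidate, build $\Psi$ and put
\[
\widehat\Phi_i(X)=X_i+\Psi_i(0,\dots,0,X_{i+1},\dots,X_n)-\Psi_i(0).
\]
The candidate passes if $f(\widehat\Phi(t^u\xi))=0$ in $\cR^m$ for a fresh random $\xi\in\Bbbk^n$. Let $\omega$ be the least candidate that passes.

If $\omega=1/A$, stop. Otherwise put $w_{j+1}=\omega$, and stop if $j+1=n$. In the remaining case, run the lifting of Proposition \ref{prop:lift} with $\xi=\eta^{(j+1)}$. At $s=1$ it gives all new arcs at once:
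\[
p_{T\cup\{j+1\}}=t^u(\eta_T+\eta^{(j+1)})+y(1)(T).
\]
Pass to stage $j+1$. On stopping, return the weights found and the parameters $\widehat\Phi^{-1}(z)$ for the last chosen $\omega$, computed by back substitution.
\end{methodthree}

\begin{proof}[Proof of Theorem \ref{thm:method}]
Assume that the coordinates are general up to $r$ and that the conclusion of Lemma \ref{lem:points} holds. A feasible candidate has $\widehat\Phi=\Phi$, so it passes. For an infeasible candidate, $\widehat\Phi$ is still an automorphism fixing the origin, so $f\circ\widehat\Phi$ has a non-zero homogeneous part of some weight $\gamma<1$. This part has degree less than $A$, and the candidate passes only if it vanishes at $\xi$. By \eqref{eq:next}, $\max\{w_{j+1},1/A\}$ is a candidate. Hence the method is correct unless an infeasible candidate passes. In the correct case there are at most $n$ stages with at most $A\nu+1$ candidates each, and each candidate costs $|\cS|\cdot\poly$ operations.

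Every possible failure is the vanishing of a non-zero polynomial at a random point. There are at most $n$ polynomials of degree at most $A$ from Lemma \ref{lem:tri}. There are at most $(n+1)2^n$ minors of degree at most $2^nA$ from Lemma \ref{lem:points}. Since $\nu\leq A^n$, there are at most $n(A^{n+1}+1)$ tests. By the Schwartz--Zippel lemma \cite{Schw}, sampling from a set of $(nA)^{O(n)}$ integers makes the probability of failure at most $1/4$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Both lower bounds rest on one observation: a single equation can force the associated centre to extract all coefficients of a form.

\subsection{Extracting coefficients}
Suppose that a system of parameters is divided into non-empty blocks $\my_1,\mx_1,\dots,\my_\ell,\mx_\ell$, followed by a last parameter $h$. Suppose that $\mx_s=(x_{s,\alpha})$ is indexed by a set of monomials $\my_s^\alpha$ of degree $e_s\geq1$, and that each member of $\my_s$ occurs in one of them. Let $Q_1,\dots,Q_{\ell+1}$ be polynomials such that
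\[
Q_s\equiv-\sum_\alpha\my_s^\alpha x_{s,\alpha}\mod(\mx_1,\dots,\mx_{s-1})\qquad(s\leq\ell),
\]
and such that $Q_{\ell+1}$ is congruent modulo $(\mx_1,\dots,\mx_\ell)$ to a polynomial in $h$ of order $D\geq1$. Write $y_s$ for the first member of $\my_s$, and put $m_s=\prod_{i<s}y_i^{e_i}$ and $b_s=\prod_{i\leq s}(e_i+1)$.

\begin{lemma}\label{lem:extract}
The associated centre of $(m_1Q_1,\dots,m_{\ell+1}Q_{\ell+1})$ gives weight $1/b_s$ to the members of $\my_s$ and $\mx_s$, and weight $1/(b_\ell D)$ to $h$.
\end{lemma}

\begin{proof}
With these weights, $m_s$ has weight $1-1/b_{s-1}$, and all terms of $Q_s$ have weight at least $1/b_{s-1}$. So the centre is admissible.

Apply Lemma \ref{lem:step} to the parameters in order. Let the next one be a member $y$ of $\my_s$ or $\mx_s$. By admissibility, the maximum in \eqref{eq:next} is at most $1/b_s$. This value is attained by any monomial $m_s\my_s^\alpha x_{s,\alpha}$ divisible by $y$. Differentiating $m_sQ_s$ according to the exponents of $m_s\my_s^\alpha x_{s,\alpha}/y$ gives a non-zero scalar multiple of $y$, modulo the earlier blocks. So $y$ may be taken as the next parameter. For $h$, use the monomial $m_{\ell+1}h^D$.
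\end{proof}

\subsection{Large invariants}
Let $\mathsf a(n,d)$ be the largest entry that occurs in the invariant of an ideal in $n$ variables generated in degree at most $d$.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that, for all $n\geq1$ and $d\geq2$,
\[
\max\big\{d^n,\ 2^{cn^2/\log2n}\big\}\leq\mathsf a(n,d)\leq2^{Cn^2/\log2n}d^n .
\]
In particular, $\log\mathsf a(n,d)=\Theta(n\log d+n^2/\log2n)$.
\end{theorem}

The idea is to store $2^p$ variables as the coefficients of one multilinear form, and to square them all at the price of $O(p)$ new variables. Restoring multilinearity after each squaring resembles the degree reduction in \cite{She}.

\begin{proof}
The upper bound is Theorem \ref{thm:bound}. The ideal $(z_1-z_2^d,\dots,z_{n-1}-z_n^d,z_1^d)$, of a type familiar from the effective Nullstellensatz \cite{Kol}, has invariant $(1,\dots,1,d^n)$. It remains to prove the second lower bound for $d=2$ and large $n$.

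Let $p\geq2$, $r=2^p$ and $q=\lfloor r/p\rfloor$. Take variables $u_0,\dots,u_r$, pairs $(y_s,y_s')$ for $1\leq s\leq p(q+1)$, and triples $(V_s,V_s',V_s'')$ for $1\leq s\leq pq$. For $0\leq a\leq q$ and $0\leq i<r$, let $\mu_{a,i}$ be the product over $1\leq b\leq p$ of $y_{ap+b}$ or $y'_{ap+b}$, according as the $b$th binary digit of $i$ is $0$ or $1$. Put $R_0=\sum_{i<r}u_i\mu_{0,i}$. For $1\leq s\leq pq$, let $g_s=R_{s-1}^2$ if $s\equiv1\pmod p$ and $g_s=R_{s-1}$ otherwise, and put
\[
Q_s=g_s-\big(y_s^2V_s+y_s'^2V_s'+y_sy_s'V_s''\big),\qquad R_s=y_{s+p}V_s+y'_{s+p}V_s'.
\]
With $\ell=pq+1$, put $Q_\ell=R_{pq}-\sum_{i<r}u_{i+1}\mu_{q,i}$ and $Q_{\ell+1}=u_r$.

For $s=1,2,\dots$ in turn, substitute for $V_s,V_s',V_s''$ the coefficients of $y_s^2,y_s'^2,y_sy_s'$ in $g_s$. Denote the result of these substitutions by a star. We claim that $g_s^*$ is a quadratic form in $(y_s,y_s')$, and that
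\[
R_{ap}^*=\sum_{i<r}u_i^{2^a}\mu_{a,i}.
\]
Indeed, assume the formula for some $a<q$. The square of $R_{ap}^*$ is a quadratic form in each of its $p$ pairs. Each of the next $p$ steps replaces $y_s^2,y_s'^2,y_sy_s'$ by $y_{s+p},y'_{s+p},0$. Together they send $\mu_{a,i}^2$ to $\mu_{a+1,i}$ and kill $\mu_{a,i}\mu_{a,i'}$ for $i\neq i'$. This proves the claim.

We now apply Lemma \ref{lem:extract}. For $s<\ell$, take $\my_s=(y_s,y_s')$, and let $\mx_s$ consist of the three differences $V-V^*$. Let $\my_\ell$ consist of the last $p$ pairs, let $\mx_\ell=(u_{i+1}-u_i^{2^q})_{i<r}$, and let $h=u_0$. Then $D=2^{qr}$, so the last entry of the invariant is at least $2^{qr}\geq2^{r^2/(2\log r)}$.

There are $O(r)$ variables. The generators $m_sQ_s$ are computed from them by $O(r)$ additions, subtractions and multiplications, using binary trees for the two sums over $i$. Introduce a new variable for each operation, together with its defining equation of degree at most two, and replace each generator by the variable that computes it. As new parameters, take the differences between the new variables and the polynomials they represent. The new ideal is generated by these parameters and the old generators. By Lemma \ref{lem:step}, its invariant is the old one preceded by entries equal to $1$. For the same reason we may pad with further variables, each added as a generator. For large $n$ we can therefore take $r$ proportional to $n$.
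\end{proof}

\subsection{The exponent in Method 3}
An \textbf{evaluation algorithm} performs a bounded number of coin tosses, field operations and zero tests, and accesses $f$ only through queries. A query specifies a finite-dimensional commutative $\Bbbk$-algebra $B$, by structure constants, and a point $z\in B^n$. It returns $f(z)$ and costs $\dim B$. This covers values, restrictions to arcs and truncated Taylor expansions. Method 3 is an evaluation algorithm with total query cost $|\cS|(nmA\nu)^{O(1)}$.

\begin{theorem}\label{thm:lower}
For every $\ell\geq1$ and infinitely many $n$, there is a family of ideals in $n$ variables with $\ell+1$ generators, with invariants of length $n$, and with $a_n/a_1\leq3^\ell$ and $N\leq2\cdot3^\ell$, such that the following holds. Any evaluation algorithm which finds the invariant of each member with probability greater than $1/2$ has worst-case query cost at least $(n/\ell)^{\ell/2}$.
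\end{theorem}

For fixed $\ell$, Method 3 has query cost $O(n^{\ell\log3+O(1)})$ on this family.

\begin{proof}
Let $\my_1,\dots,\my_\ell$ be blocks of $q\geq4$ variables, and let $W$ be the space of polynomials that are quadratic forms in each block. For $P\in W$, let $\tr P$ be the sum of the values of $P$ at all $\ell$-tuples of standard basis vectors. With further variables $h$ and $V_{s,\alpha}$, put $R_0=hP$ and
\[
Q_s=R_{s-1}-\sum_{|\alpha|=2}\my_s^\alpha V_{s,\alpha},\qquad R_s=\sum_{i\leq q}V_{s,2e_i}\qquad(1\leq s\leq\ell).
\]
Put also $Q_{\ell+1}=R_\ell+h^2$. Substituting coefficients as in the previous proof gives $R_\ell^*=h\tr P$. By Lemma \ref{lem:extract}, the ideal generated by the $m_sQ_s$ has $a_1=3$. It has $a_n=N=3^\ell$ if $\tr P\neq0$, and $a_n=N=2\cdot3^\ell$ if $\tr P=0$. The number of variables is $n=\ell q(q+3)/2+1\leq\ell q^2$. It therefore suffices to rule out an algorithm whose cost is always less than $q^\ell$.

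Fix the coin tosses, and run such an algorithm at the generic point of the hyperplane $H=\ker\tr$. The product of the queried algebras has dimension less than $q^\ell$ over $\Bbbk(H)$. Hence some non-zero multilinear form $\lambda(\my_1,\dots,\my_\ell)$ over $\Bbbk(H)$ vanishes at all queried points. The pairing $\tr(\lambda\lambda')$ on multilinear forms is non-degenerate, so there is a product $P'=\lambda\lambda'$ with $\tr P'=1$.

Regard $P'$ as a rational function of $P\in H$. For general $P\in H$ and all $c\in\Bbbk$, the inputs $P$ and $P+cP'(P)$ give the same answers to all queries, and so the same output. The rational map $(P,c)\mapsto P+cP'(P)$ is dominant onto $W$, since the closure of its image is irreducible and strictly contains $H$. Thus general elements of $H$ and of $W$ give the same output. There are finitely many outcomes of the coin tosses, so some $P_0\in H$ and $P_1\in W\setminus H$ give the same output for all of them. The algorithm cannot be correct with probability greater than $1/2$ on both.
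\end{proof}

\section{Efficiency and comparison with earlier methods}\label{sec:comp}

Let $\sigma=\sigma(a_1,\dots,a_r)$. Then $\nu\leq\sigma$. Also $|\cS|\leq1+r\sigma$, because deleting the first element of a set in $\cS$ leaves a set of weight less than $1$. So the cost of Method 3 is always polynomial in $L$, $A$ and the size of the simplex of \cite{Bra}. It can be far smaller.

\begin{example}
If $a_1=\dots=a_n=a$, then the last step of Method 2 runs over $\binom{a+n-2}{n-1}$ multi-indices, which is exponential in $n$ for $a=n$. Here $|\cS|=n+1$ and $\nu=a$, so Method 3 takes polynomially many operations. More generally, its cost is polynomial in $L$, $A$ and $N$ whenever $a_r/a_1$ is bounded. The same holds when the number of distinct entries is bounded, since a set in $\cS$ contains at most one index of each weight.
\end{example}

\begin{example}
Let $n=2q$, $d\geq2$ and $g=z_{q+1}^d+\dots+z_n^d$, and consider
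\[
\cI=(z_1-z_2^d,\dots,z_{q-1}-z_q^d,\ z_q-g,\ z_1^d).
\]
Modulo the first $q$ generators, the last is $g^{d^q}$. This form has degree $D=d^{q+1}$ and cannot be written in fewer than $q$ linear forms. By Lemma \ref{lem:step}, the invariant consists of $q$ entries $1$ and $q$ entries $D$. Thus $\sigma(a_1,\dots,a_{n-1})=\binom{D+q-2}{q-1}$, which grows like $d^{n^2/4-1}$ for fixed $n$. By contrast, the exponent of $d$ in Corollary \ref{cor:full} is linear in $n$ for every ideal.
\end{example}

\begin{remark}
Our results concern one centre, and we do not bound the number of blow-ups in a resolution. Theorem \ref{thm:bound} is global, but Method 3 works at a given point and does not locate the maximal locus. Its cost is polynomial in $\nu$, which may be as large as $N$; we do not know whether this dependence is needed. Finally, with $R=a_n/a_1$, we leave open the best constant in the exponent of $n$, between $\frac12\log_3R$ and $\log_2R$.
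\end{remark}

\appendix
\section{The degree of a differential program}\label{app}

We prove Theorem \ref{thm:deg}. The plan is to describe a fibre of the output by polynomial equations, by undoing the instructions one at a time. A limited number of derivatives are kept as auxiliary unknowns. This slows the growth of degrees to a factor $1+O(1/\log 2n)$ per instruction.

We may assume that $\Bbbk$ is algebraically closed. Let there be $M\leq4n$ instructions, and let the $\tau$th one name the index $i_\tau$ and the entry $g_\tau$. \textbf{Time $\tau$} is the state after $\tau$ instructions. Put
\[
s=10+\tfrac16\ln n,\qquad\lambda=1+1/s,\qquad\mu=1+5/s .
\]

A \textbf{symbol at time $\tau$} is an expression $(\sigma_0;\sigma_1,\dots,\sigma_q)$ with $q\geq0$ and $\tau<\sigma_a\leq M$, such that the entry $g_{\sigma_0}$ is on the list at time $\tau$. We call $\sigma_0$ its \textbf{head}, and the multiset $\{\sigma_1,\dots,\sigma_q\}$ its \textbf{tail}. Its value is $\partial_{i_{\sigma_1}}\cdots\partial_{i_{\sigma_q}}g_{\sigma_0}$, computed in the coordinates of time $\tau$. Its \textbf{mass} is $\sum_{a=0}^q\lambda^{\sigma_a-\tau}$. A symbol is \textbf{light} if its mass is at most $s$, and \textbf{heavy} otherwise.

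\begin{lemma}\label{lem:count}
There are at most $e^{3s}$ light symbols at each time.
\end{lemma}

\begin{proof}
Since $\lambda^a\geq1+a/s$, we have $\sum_{a\geq1}e^{-\lambda^a}\leq s/e$. Summing $e^{s-\text{mass}}$ over all symbols bounds the number of light ones by
\[
e^s\Big(\sum_{a\geq1}e^{-\lambda^a}\Big)\prod_{a\geq1}\big(1-e^{-\lambda^a}\big)^{-1}\leq e^s\cdot\frac se\cdot e^{2s/e}\leq e^{3s}.\qedhere
\]
\end{proof}

Let $\pi_\tau$ be $1$, $1/g_\tau$ or $1/\partial_{i_\tau}g_\tau$, according as instruction $\tau$ has type (D), (L) or (C). The derivative is taken at time $\tau-1$.

\begin{lemma}\label{lem:rewrite}
The value of a symbol of mass $W$ at time $\tau\geq1$ is an integer combination of products of $\pi_\tau$ and symbols at time $\tau-1$. In each product, the heavy symbols have total mass at most $\mu W$. The exponent of $\pi_\tau$ and the number of light symbols are each at most $2W$.
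\end{lemma}

\begin{proof}
Let the symbol be $(\sigma_0;\sigma_1,\dots,\sigma_q)$. We first show that the products can be taken to satisfy the following.
\begin{enumerate}
\item At most one symbol has head $\sigma_0$. The others, $p$ in number, have head $\tau$ and a non-empty tail.
\item Together the tails consist of $\sigma_1,\dots,\sigma_q$ and at most $p$ copies of $\tau$.
\item Both $p$ and the exponent of $\pi_\tau$ are at most $2q+1$.
\end{enumerate}
Suppose that instruction $\tau$ has type (D) or (L). If $g_{\sigma_0}$ is not the entry it appends, keep the symbol. Otherwise, in case (D), the value is $(\tau;\tau,\sigma_1,\dots,\sigma_q)$. In case (L), differentiate $\pi_\tau\cdot(\tau;\tau)$ repeatedly, using $\partial_{i_\sigma}\pi_\tau=-\pi_\tau^2\cdot(\tau;\sigma)$. Conditions (1)--(3) hold in all these cases.

Suppose that the instruction has type (C). In terms of the old partial derivatives, the new one with index $i_\sigma$ is
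\[
\partial_{i_\sigma}-\pi_\tau\cdot(\tau;\sigma)\,\partial_{i_\tau}\quad\text{if }i_\sigma\neq i_\tau,\qquad\qquad\pi_\tau\,\partial_{i_\sigma}\quad\text{if }i_\sigma=i_\tau .
\]
Apply these operators, for $\sigma=\sigma_1,\dots,\sigma_q$, to $(\sigma_0;)$. For any $\sigma\geq\tau$, the operator $\partial_{i_\sigma}$ adds $\sigma$ to the tail of a symbol, and $\partial_{i_\sigma}\pi_\tau=-\pi_\tau^2\cdot(\tau;\tau,\sigma)$. Each application thus adds its label $\sigma_a$ to the tails once, and raises the exponent of $\pi_\tau$ by at most two. It creates at most two symbols, and adds as many copies of $\tau$ to the tails as it creates symbols. This gives (1)--(3).

As $W\geq q+1$, the last assertion of the lemma follows from (3). Now let $p'$ of the symbols with head $\tau$ be heavy, and let $W'$ be the total mass of all heavy symbols. The $p-p'$ light symbols with head $\tau$ have non-empty tails. By (2), the heavy symbols therefore have at most $q+p'$ tail entries in all. At time $\tau-1$, a copy of $\tau$ contributes $\lambda$ to the mass, which is less than any $\sigma_a$ contributes. Counting the heads as well, we get $W'\leq\lambda(W+2p')$. Since $p'\leq W'/s$ and $s\geq10$,
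\[
W'\leq\frac{\lambda}{1-2\lambda/s}\,W\leq\mu W .\qedhere
\]
\end{proof}

We use the multihomogeneous B\'ezout theorem in the following form \cite{MS}. The number of isolated solutions of a square polynomial system is at most the permanent of the matrix whose $(a,b)$ entry is the degree of the $a$th equation in the $b$th unknown.

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Our unknowns are $z_1,\dots,z_n$, to which we assign time $0$, and $B$ auxiliary unknowns. There is one of these for each light symbol at each time $\tau<M$, with that time, and one for each $\pi_\tau$, with time $\tau-1$. By Lemma \ref{lem:count}, $B\leq M(e^{3s}+1)=O(n^{3/2})$.

To each auxiliary unknown we attach an equation with the same time.
\begin{itemize}
\item A light symbol at time $0$ is equated to its value, a polynomial in $z$ of degree at most $d$.
\item For $\pi_\tau$, the equation is $\pi_\tau=1$, $\pi_\tau\cdot(\tau;)=1$ or $\pi_\tau\cdot(\tau;\tau)=1$. These symbols are light at time $\tau-1$.
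\item A light symbol at time $\tau\geq1$ is rewritten by Lemma \ref{lem:rewrite}. We keep the light factors and rewrite the heavy ones again, down to time $0$, where the heavy symbols are replaced by their values. The unknown is equated to the result.
\end{itemize}
In the third case, the heavy symbols of time $\tau'$ in any product have total mass at most $s\mu^{\tau-\tau'}$. Lemma \ref{lem:rewrite} then shows the following, which is obvious in the first two cases.
\begin{itemize}
\item[$(**)$] An equation of time $\tau$ has degree at most $2s\mu^{\tau-\tau'}$ in an auxiliary unknown of time $\tau'$, and degree at most $2sd\mu^\tau$ in each $z_i$.
\end{itemize}

Each output coordinate is either some $z_i$ or the value of a light symbol $(\tau;)$ at time $\tau-1$. Add $n$ equations setting these unknowns equal to general constants, and assign them time $M$. They also satisfy $(**)$.

A general fibre of the output map has $[\Bbbk(z):\Bbbk(c)]$ points, all in the open set where the values of the auxiliary unknowns are regular. Over this open set, the first $B$ equations determine the auxiliary unknowns one after another as functions of $z$. So each point of the fibre gives an isolated solution of our square system.

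The times of the equations add up to $nM$ more than the times of the unknowns. By $(**)$, each term of the permanent is at most $(2s)^{n+B}d^n\mu^{nM}$. Therefore
\[
[\Bbbk(z):\Bbbk(c)]\leq(n+B)!\,(2s)^{n+B}\mu^{nM}d^n\leq2^{O(n^{3/2}\log2n)}\,e^{20n^2/s}\,d^n=2^{O(n^2/\log2n)}d^n .\qedhere
\]
\end{proof}

\begin{thebibliography}{BGMW25}

\bibitem[AQS25]{AQS} D. Abramovich, M. H. Quek and B. Schober, \emph{Torus actions, weighted blow-ups, and desingularization of plane curves}, arXiv:2507.01232.

\bibitem[ATW24]{ATW} D. Abramovich, M. Temkin and J. W\l odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory 18 (2024), 1557--1587.

\bibitem[BGMW11]{BGMW} E. Bierstone, D. Grigoriev, P. Milman and J. W\l odarczyk, \emph{Effective Hironaka resolution and its complexity}, Asian J. Math. 15 (2011), 193--228.

\bibitem[BGMW25]{BGMW2} E. Bierstone, D. Grigoriev, P. Milman and J. W\l odarczyk, \emph{Effective resolution of singularities}, arXiv:2511.07639.

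\bibitem[BM97]{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.

\bibitem[Bra25]{Bra} M. J.-L. Brais, \emph{Streamlining resolution of singularities with weighted blow-ups}, arXiv:2512.01859.

\bibitem[FO99]{FO} M. Fels and P. J. Olver, \emph{Moving coframes II. Regularization and theoretical foundations}, Acta Appl. Math. 55 (1999), 127--208.

\bibitem[GLS01]{GLS} M. Giusti, G. Lecerf and B. Salvy, \emph{A Gr\"obner free alternative for polynomial system solving}, J. Complexity 17 (2001), 154--211.

\bibitem[Kay11]{Kay} N. Kayal, \emph{Efficient algorithms for some special cases of the polynomial equivalence problem}, Proceedings of SODA 2011, 1409--1421.

\bibitem[Kol88]{Kol} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

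\bibitem[Lee20]{Lee} J. Lee, \emph{Algorithmic resolution via weighted blowings up}, arXiv:2008.02169.

\bibitem[McQ20]{McQ} M. McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. 30 (2020), 858--909.

\bibitem[MS87]{MS} A. Morgan and A. Sommese, \emph{A homotopy for solving general polynomial systems that respects $m$-homogeneous structures}, Appl. Math. Comput. 24 (1987), 101--113.

\bibitem[Sch14]{Scho} B. Schober, \emph{A polyhedral approach to the invariant of Bierstone and Milman}, arXiv:1410.6543.

\bibitem[Sch80]{Schw} J. T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM 27 (1980), 701--717.

\bibitem[She92]{She} A. Shen, \emph{IP = PSPACE: simplified proof}, J. ACM 39 (1992), 878--880.

\bibitem[Tem25]{Tem} M. Temkin, \emph{Dream resolution and principalization II: excellent schemes}, arXiv:2507.11698.

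\bibitem[W\l o23]{Wlo} J. W\l odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\bibitem[ZS60]{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra, Volume II}, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
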